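\documentclass[a4paper,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,unicode]{hyperref}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{remark}[thm]{Remark}

\newcommand{\me}{\mathrm{e}}
\newcommand{\mi}{\mathrm{i}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\adj}{\operatorname{adj}}

\begin{document}
\title[A short proof of the sharp hyperbolic Strichartz estimate]{A short proof of the sharp Strichartz estimate for the hyperbolic Schr\"odinger equation on $\mathbb{T}^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the sharp Strichartz estimate of Liu and Zheng for the hyperbolic Schr\"odinger equation on $\mathbb T^3$. It consists of one application of the Cauchy--Schwarz inequality and a packing of arcs on a circle, and it yields an explicit constant at the critical exponent.
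\end{abstract}
\maketitle

\section{Introduction}

The study of periodic Strichartz estimates goes back to Bourgain~\cite{B93}. For the elliptic Schr\"odinger equation on $\mathbb T^d$, the decoupling theorem of Bourgain--Demeter~\cite{BD15} gives the optimal $L^p$ bounds at frequency $N$ up to a factor $N^\varepsilon$. Killip--Vi\c{s}an~\cite{KV} eliminated this factor for $p>2(d+2)/d$, and Herr--Kwak~\cite{HK} showed that at the endpoint $p=4$ on $\mathbb T^2$ the true loss is $(\log N)^{1/4}$.

A hyperbolic symbol may vanish on lattice lines, which produces solutions that do not disperse. On $\mathbb T^2$ this raises the $L^4$ loss to $N^{1/4}$, see Godet--Tzvetkov~\cite{GT} and Wang~\cite{W}. On $\mathbb T^3$, put
\[
\Box=\partial_{x_1}^2-\partial_{x_2}^2-\partial_{x_3}^2,\qquad
\mu(p)=\max\Big\{\frac32-\frac5p,\ \frac12-\frac1p\Big\}.
\]
Bourgain--Demeter~\cite{BD17} obtained the $L^p$ estimate for $\me^{\mi t\Box}$ with constant $C_\varepsilon N^{\mu(p)+\varepsilon}$. The method of~\cite{KV} removes the $\varepsilon$ when $p>4$; see the account of the work of Ba\c{s}ako\u{g}lu--Wang in~\cite[Section~1]{LZ2}. The whole range, including the critical exponent $p=4$, was settled by Liu--Zheng~\cite[Theorem~1.1]{LZ}.

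The purpose of this paper is to give a short proof of their theorem, in the following form.

\begin{thm}\label{thm:main}
Let $\phi\in L^2(\mathbb T^3)$. For all dyadic $N\ge1$ and $2\le p\le\infty$,
\begin{equation}\label{est:main}
\|P_N\me^{\mi t\Box}\phi\|_{L^p_{t,x}([0,1]\times\mathbb T^3)}\lesssim N^{\mu(p)}\|\phi\|_{L^2(\mathbb T^3)}.
\end{equation}
Moreover, with time normalized as in \eqref{def:flow}, every nonempty finite set $S\subset\mathbb Z^3$ satisfies
\begin{equation}\label{est:L4}
\|P_S\me^{\mi t\Box}\phi\|_{L^4_{t,x}([0,1]\times\mathbb T^3)}^4\le\big(2+4\pi\diam(S)\big)\|\phi\|_{L^2(\mathbb T^3)}^4.
\end{equation}
\end{thm}

The left side of \eqref{est:L4} is a sum over lattice parallelograms whose sides $a,b$ are orthogonal for the symbol of $\Box$. The proof in~\cite{LZ}, the only earlier one that we know, separates the parallelograms according to whether they have a side on the null cone. It then combines the Szemer\'edi--Trotter theorem, a count of Pythagorean triples, an atomic decomposition, a concentration result on null planes, and a four-linear estimate based on quadratic congruences.

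We instead compare the \emph{heights} of the two sides, where the height of a nonzero lattice vector is the length of the primitive vector in its direction. A fixed side $a$ may be orthogonal to about $N^2$ vectors $b$ of length at most $N$. However, only $O(N)$ of them have height at most that of $a$, and by symmetry these are the only ones to be counted. The Cauchy--Schwarz inequality then finishes the proof. Null directions need no separate treatment.

\begin{remark}\label{rem:credit}
Several ingredients come from earlier work. The expansion into parallelograms is standard, and we follow the notation of~\cite{LZ}. Cauchy--Schwarz between opposite sides, together with the count of lattice points on a line in terms of $|\xi|/\gcd(\xi)$, is how the null sides are handled in~\cite[Section~2.4]{LZ}. Splitting the resonant set and pairing the four factors differently on each piece is a device used by Deng--Zhang--Zhao~\cite{DZZ} and Deng--Fan--Zhao~\cite{DFZ}. Lemma~\ref{lem:arcs} rests on the classical spacing argument for Farey fractions, and is a weighted relative of the familiar bound for primitive solutions of a ternary linear equation, cf.\ Heath-Brown~\cite{HB}. Our contribution is the observation that, once the sides are ordered by height, these tools control all parallelograms at once.
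\end{remark}

As an application, Liu--Zheng proved that $\mi\partial_tu+\Box u=\pm|u|^{2k}u$ is locally well-posed in $H^{3/2-1/k}(\mathbb T^3)$ for integers $k\ge2$, and in $H^s(\mathbb T^3)$, $s>1/2$, for $k=1$. The only Strichartz estimate in that deduction~\cite[Section~3]{LZ} is \eqref{est:L4} for cubes, so it applies unchanged and is not repeated here.

Section~\ref{sec:strichartz} is arranged as follows. We first count orthogonal vectors of smaller height, then bound the contribution of the parallelograms with given sides, and combine the two to prove Theorem~\ref{thm:main}. We end by recalling why $\mu(p)$ is optimal. No result from the references is used in the proof.

\section{Strichartz Estimate}\label{sec:strichartz}

\subsection{Notations}
We write $X\lesssim Y$ when $X\le CY$ with an absolute constant $C$, and $X\approx Y$ when $X\lesssim Y\lesssim X$. Lengths, angles and diameters are Euclidean. Let $\mathbb T^3=\mathbb R^3/\mathbb Z^3$. The operator $P_S$ multiplies Fourier coefficients by the indicator function $\chi_S$, and $P_N$ corresponds to $S=\{\xi\in\mathbb Z^3\mid N\le|\xi|<2N\}$.

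Let $A=\operatorname{diag}\{1,-1,-1\}$ and $h(\xi)=\xi\cdot A\xi$. As in~\cite{LZ}, time is normalized so that
\begin{equation}\label{def:flow}
\me^{\mi t\Box}\phi(x)=\sum_{\xi\in\mathbb Z^3}\hat\phi(\xi)\,\me^{2\pi\mi(x\cdot\xi+th(\xi))}.
\end{equation}
The unnormalized flow is obtained by replacing $t$ with $-2\pi t$. Since \eqref{def:flow} is $1$-periodic in $t$, this affects only the implicit constant in \eqref{est:main}.

For $a\in\mathbb Z^3\setminus\{0\}$, let $\gcd(a)\ge1$ be the greatest common divisor of its coordinates, and call $a$ \emph{primitive} if $\gcd(a)=1$. The integer vectors parallel to a primitive vector are exactly its integer multiples. We define the \emph{height} by
\[
\hgt(a)=\frac{|a|}{\gcd(a)}\quad(a\neq0),\qquad \hgt(0)=0.
\]

\subsection{Facts from lattice geometry}

\begin{lem}\label{lem:arcs}
Let $n\in\mathbb Z^3$ be primitive, and let $\mathcal W_n$ be the set of primitive $w\in\mathbb Z^3$ with $w\cdot n=0$ and $|w|\le|n|$. Then
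\[
\sum_{w\in\mathcal W_n}\frac1{|w|}\le2\pi.
\]
\end{lem}

\begin{proof}
Let $w,w'\in\mathcal W_n$ be distinct, and let $\theta\in(0,\pi]$ be the angle between them. We claim that $\theta\ge1/|w|$. If $w'=-w$, this holds because $|w|\ge1$. Otherwise $w\times w'$ is a nonzero integer vector parallel to the primitive vector $n$, so
\[
|n|\le|w\times w'|=|w|\,|w'|\sin\theta\le|w|\,|n|\,\theta,
\]
which proves the claim. By symmetry, also $\theta\ge1/|w'|$.

On the unit circle of the plane $n^\perp$, attach to each $w\in\mathcal W_n$ the open arc of length $1/|w|$ centered at $w/|w|$. By the claim these arcs are pairwise disjoint, so their total length is at most $2\pi$.
\end{proof}

\begin{coro}\label{cor:count}
For $a\in\mathbb Z^3$ and $D\ge0$, the set
\[
\mathcal R_D(a)=\{b\in\mathbb Z^3\mid a\cdot Ab=0,\ \hgt(b)\le\hgt(a),\ |b|\le D\}
\]
has at most $1+2\pi D$ elements.
\end{coro}

\begin{proof}
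We have $\mathcal R_D(0)=\{0\}$. If $a\ne0$, then $n=Aa/\gcd(a)$ is primitive and $|n|=\hgt(a)$. Each nonzero $b\in\mathcal R_D(a)$ therefore has the form $b=kw$, with $w\in\mathcal W_n$ and an integer $1\le k\le D/|w|$. By Lemma~\ref{lem:arcs},
\[
\#\mathcal R_D(a)\le1+\sum_{w\in\mathcal W_n}\frac D{|w|}\le1+2\pi D.\qedhere
\]
\end{proof}

\subsection{Preparation}
Fix a nonempty finite set $S\subset\mathbb Z^3$, and put
\[
u=P_S\me^{\mi t\Box}\phi,\qquad f=|\hat\phi|\chi_S,\qquad D=\diam(S).
\]
All norms of $u$ are taken over $[0,1]\times\mathbb T^3$. We expand $|u|^4=u\bar uu\bar u$ using \eqref{def:flow}. Integration in $x$ retains the quadruples of frequencies with $\xi_1-\xi_2+\xi_3-\xi_4=0$. These are the possibly degenerate parallelograms
\[
(\xi_1,\xi_2,\xi_3,\xi_4)=(\xi,\ \xi+a,\ \xi+a+b,\ \xi+b),\qquad \xi,a,b\in\mathbb Z^3.
\]
Since
\[
h(\xi)-h(\xi+a)+h(\xi+a+b)-h(\xi+b)=2a\cdot Ab\in\mathbb Z,
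\]
integration in $t$ retains those with $a\cdot Ab=0$. Taking absolute values of the coefficients, we obtain
\begin{equation}\label{est:expansion}
\|u\|_{L^4}^4\le\sum_{\substack{a,b\in\mathbb Z^3\\ a\cdot Ab=0}}\Omega(a,b),
\end{equation}
where
\[
\Omega(a,b)=\sum_{\xi\in\mathbb Z^3}f(\xi)f(\xi+a)f(\xi+b)f(\xi+a+b).
\]
Note that $\Omega(a,b)=\Omega(b,a)\ge0$, and that $\Omega(a,b)=0$ when $|b|>D$.

\subsection{The contributions of parallelograms with given sides}

\begin{lem}\label{lem:CS}
We have $\Omega(a,b)\le\Omega(a,0)$ for all $a,b\in\mathbb Z^3$, and
\[
\sum_{a\in\mathbb Z^3}\Omega(a,0)=\|f\|_{\ell^2}^4.
\]
\end{lem}

\begin{proof}
Let $g_a(\xi)=f(\xi)f(\xi+a)$. By Cauchy--Schwarz,
\[
\Omega(a,b)=\sum_\xi g_a(\xi)g_a(\xi+b)\le\sum_\xi g_a(\xi)^2=\Omega(a,0).
\]
Summing the right side over $a$ gives $\sum_{\xi,a}f(\xi)^2f(\xi+a)^2=\|f\|_{\ell^2}^4$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

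\begin{proof}
In \eqref{est:expansion}, both the summand and the condition $a\cdot Ab=0$ are symmetric in $a$ and $b$. At the cost of a factor $2$, we may therefore keep only the pairs with $\hgt(b)\le\hgt(a)$. By Lemma~\ref{lem:CS} and Corollary~\ref{cor:count},
\[
\|u\|_{L^4}^4\le2\sum_{a}\sum_{b\in\mathcal R_D(a)}\Omega(a,b)
\le2(1+2\pi D)\sum_a\Omega(a,0)
=(2+4\pi D)\|f\|_{\ell^2}^4.
\]
Since $\|f\|_{\ell^2}\le\|\phi\|_{L^2}$, this proves \eqref{est:L4}.

For \eqref{est:main}, take $S=\{\xi\in\mathbb Z^3\mid N\le|\xi|<2N\}$ and $\|\phi\|_{L^2}=1$. Then $D\le4N$ and $\#S\lesssim N^3$. Plancherel's theorem, \eqref{est:L4} and the trivial bound $|u|\le\|f\|_{\ell^1}\le(\#S)^{1/2}$ give
\[
\|u\|_{L^2}\le1,\qquad\|u\|_{L^4}\lesssim N^{1/4},\qquad\|u\|_{L^\infty}\lesssim N^{3/2}.
\]
By H\"older's inequality,
\begin{align*}
\|u\|_{L^p}&\le\|u\|_{L^2}^{\frac4p-1}\|u\|_{L^4}^{2-\frac4p}\lesssim N^{\frac12-\frac1p},&&2\le p\le4,\\
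\|u\|_{L^p}&\le\|u\|_{L^4}^{\frac4p}\|u\|_{L^\infty}^{1-\frac4p}\lesssim N^{\frac32-\frac5p},&&4\le p\le\infty.
\end{align*}
This is \eqref{est:main}.
\end{proof}

\begin{remark}
The signature of $A$ played no role. Let $A$ be any nonsingular symmetric $3\times3$ integer matrix, and let $K\ge1$ be the operator norm of its adjugate $\adj(A)$. If $a\neq0$ and $n=Aa/\gcd(Aa)$, then $\adj(A)n$ is a nonzero integer vector parallel to $a$, so $\hgt(a)\le K|n|$. When the condition $|w|\le|n|$ is relaxed to $|w|\le K|n|$, the proof of Lemma~\ref{lem:arcs} works with arcs of length $1/(K|w|)$. Hence \eqref{est:L4} holds for the flow with symbol $\xi\cdot A\xi$, with constant $2+4\pi K\diam(S)$. The identity matrix gives the scale-invariant $L^4$ estimate for the elliptic equation on the square torus $\mathbb T^3$, a special case of~\cite{KV}.
\end{remark}

\subsection{Sharpness of Strichartz estimate}
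For completeness we recall two examples from~\cite[Section~2.7]{LZ}, adapted to the annulus. In both, $\hat\phi=\chi_S$ and $u=\me^{\mi t\Box}\phi=P_N\me^{\mi t\Box}\phi$.

Example 1: Let $S=\{\xi\in\mathbb Z^3\mid N\le|\xi|<2N\}$. For $|x|\le1/(100N)$ and $0\le t\le1/(100N^2)$, each term of \eqref{def:flow} with $\xi\in S$ has real part at least $1/2$. So $|u|\gtrsim N^3$ on a set of measure $\approx N^{-5}$, and $\|u\|_{L^p}\gtrsim N^{\frac32-\frac5p}\|\phi\|_{L^2}$.

Example 2: Let $S=\{(k,k,0)\in\mathbb Z^3\mid N\le\sqrt2\,k<2N\}$. Then $\#S\approx N$ and $h$ vanishes on $S$. So $|u|\gtrsim N$ at all times whenever $x_1+x_2$ is within $1/(100N)$ of an integer, and $\|u\|_{L^p}\gtrsim N^{\frac12-\frac1p}\|\phi\|_{L^2}$.

Thus the exponent $\mu(p)$ cannot be lowered for any $p\ge2$.

\begin{thebibliography}{99}

\bibitem{B93}
J.~Bourgain, Fourier transform restriction phenomena for certain lattice subsets and applications to nonlinear evolution equations. I. Schr\"odinger equations, \emph{Geom. Funct. Anal.} 3 (1993), 107--156.

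\bibitem{BD15}
J.~Bourgain and C.~Demeter, The proof of the $l^2$ decoupling conjecture, \emph{Ann. of Math.} 182 (2015), 351--389.

\bibitem{BD17}
J.~Bourgain and C.~Demeter, Decouplings for curves and hypersurfaces with nonzero Gaussian curvature, \emph{J. Anal. Math.} 133 (2017), 279--311.

\bibitem{DFZ}
Y.~Deng, C.~Fan and Z.~Zhao, Sharp $L^4$ Strichartz estimate for hyperbolic Schr\"odinger equation on $\mathbb R\times\mathbb T$, arXiv:2511.15157.

\bibitem{DZZ}
Y.~Deng, Y.~Zhang and Z.~Zhao, Sharp bilinear eigenfunction estimate, $L^\infty_{x_2}L^p_{t,x_1}$-type Strichartz estimate, and energy-critical NLS, arXiv:2509.09565.

\bibitem{GT}
N.~Godet and N.~Tzvetkov, Strichartz estimates for the periodic non-elliptic Schr\"odinger equation, \emph{C. R. Math. Acad. Sci. Paris} 350 (2012), 955--958.

\bibitem{HB}
D.~R.~Heath-Brown, Diophantine approximation with square-free numbers, \emph{Math. Z.} 187 (1984), 335--344.

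\bibitem{HK}
S.~Herr and B.~Kwak, Strichartz estimates and global well-posedness of the cubic NLS on $\mathbb T^2$, \emph{Forum Math. Pi} 12 (2024), e14.

\bibitem{KV}
R.~Killip and M.~Vi\c{s}an, Scale invariant Strichartz estimates on tori and applications, \emph{Math. Res. Lett.} 23 (2016), 445--472.

\bibitem{LZ}
B.~Liu and X.~Zheng, On sharp Strichartz estimate for hyperbolic Schr\"odinger equation on $\mathbb T^3$, arXiv:2510.01886.

\bibitem{LZ2}
B.~Liu and X.~Zheng, Symmetric hyperbolic Schr\"odinger equations on tori, arXiv:2604.00403.

\bibitem{W}
Y.~Wang, Periodic cubic hyperbolic Schr\"odinger equation on $\mathbb T^2$, \emph{J. Funct. Anal.} 265 (2013), 424--434.

\end{thebibliography}

\end{document}
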